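\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\title{Hubs and waves in preferential attachment models with location-based choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the location-based choice model of Haslegrave, Jordan and Yarrow, the degree-weighted distribution of locations converges to a limit which may have atoms. We classify these atoms, for every choice rule and every $\alpha>-1$. Almost surely, each atom outside an explicit finite set is carried in its entirety by one persistent hub. At the interior points of that set, condensation without a hub is non-extensive: all the degrees involved are $o(n)$. At an endpoint of the location space it is extensive, and infinitely many vertices in turn hold a fixed positive share of the edges. We also determine exactly which limits can occur. In the non-degenerate case we show that the non-extensive condensate is a wave of width $(\log n)^{-3}$, at distance of order $(\log n)^{-2}$ from its limit, whose largest degree is $n(\log n)^{-3+o(1)}$.

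{\bf Keywords}: Preferential Attachment, Location, Condensation, Persistent Hub, Stochastic Approximation
\end{abstract}

\section{Introduction}

In a preferential attachment graph \cite{BA}, each arriving vertex favours neighbours which already have high degree. If vertices also differ intrinsically, a vanishing fraction of them may collect a positive fraction of the edges. This is called condensation. For the fitness model of Bianconi and Barab\'asi \cite{BB} it was established by Borgs et al.\ \cite{BCDR}; see also Dereich and Ortgiese \cite{DO}.

A condensate can be built in several ways. There may be a \emph{persistent hub}, meaning a fixed vertex whose degree grows linearly. More generally, condensation is \emph{extensive} if individual vertices, possibly changing over time, attain degrees of linear order, and \emph{non-extensive} otherwise. Dereich, Mailler and M\"orters \cite{DMM} proved that condensation in the fitness model is non-extensive under a regular variation assumption; the shape of such condensates is discussed there and in \cite{De}. Freeman and Jordan \cite{FJ} found extensive condensation without a persistent hub when each new vertex joins the fittest member of a preferentially chosen sample.

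Haslegrave, Jordan and Yarrow \cite{HJY} allowed the new vertex to choose any rank in the sample, according to a given distribution, and renamed fitness as location. Their main theorem says that, for each fixed $x$, the share of the total weight located in $[0,x]$ converges almost surely to a zero of an explicit polynomial, and it identifies the zeros which occur with positive probability. They also showed that, for suitable parameters, a persistent hub has positive probability, and so does condensation at certain deterministic locations where there is no vertex. Grauer, L\"uchtrath and Yarrow \cite{GLY} then gave a formula for the critical value of $\alpha$ for any choice rule, and found the degree distribution when there is no condensation. Recently Andrews and Jordan \cite{AJ} studied the effect of a persistent hub on competition between vertex types.

The theorems of \cite{HJY} do not say whether the two behaviours found there are the only ones, and they do not give any parameters for which a hub is certain to exist. They also leave open whether condensation without a hub resembles that of \cite{DMM} or that of \cite{FJ}. We answer these questions for all parameters.

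The main obstacle is that a point of condensation is random, so that a theorem about fixed $x$ says nothing about it. Indeed, it separates locations attracted to different stable zeros, so one might expect to see convergence to an unstable zero there. We prove that this never happens: non-convergence to unstable zeros holds for all $x$ simultaneously. This forces a single vertex to carry the jump. We go on to describe the law of the limit up to its null sets (we do not compute the probabilities), and to analyse the condensates which have no hub.

Section \ref{s:model} defines the model and states the results, Section \ref{s:proofs} contains the proofs, and Section \ref{s:ex} applies the results to the examples of \cite{HJY}.

\section{The model and results}\label{s:model}

\subsection{The model}

Fix an integer $r\ge2$, a probability vector $\Xi=(\Xi_1,\dots,\Xi_r)$ and $\alpha>-1$, and put
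\[a=1+\alpha,\qquad\theta=2+\alpha,\qquad b=a/\theta.\]
Let $G_0$ be a tree on $n_0\ge2$ vertices $v_{1-n_0},\dots,v_0$, with fixed distinct locations $x_{1-n_0},\dots,x_0\in(0,1)$. A vertex $v$ of $G_n$ has \emph{weight} $w_n(v)=\deg_{G_n}(v)+\alpha$ and \emph{share} $D_n(v)=w_n(v)/S_n$, where $S_n=\theta(n+n_0)-2$ is the total weight.

To form $G_{n+1}$, sample $r$ vertices independently according to $D_n$, and list them in increasing order of location. Independently of the sample and of the past, draw a pair $(x_{n+1},\kappa_{n+1})$, where $x_{n+1}$ is uniform on $(0,1)$ and $\kappa_{n+1}$ has distribution $\Xi$. The new vertex $v_{n+1}$ has location $x_{n+1}$ and is joined to the $\kappa_{n+1}$th vertex in the list, which we call its parent. The pairs are identically distributed, and as in \cite{HJY} the two coordinates of a pair may be dependent. Write $\cF_n$ for the history up to time $n$, $\cL_0$ for the set of initial locations and $\cL$ for the set of all locations.

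\subsection{Results}

Let $\nu_n=\sum_{j\le n}D_n(v_j)\delta_{x_j}$, and put $\Psi_n(x)=\nu_n[0,x]$ and $\Psi_n(x-)=\nu_n[0,x)$. Define
\[g(y)=\sum_{l=1}^r\Xi_l\sum_{i=l}^r\binom ri y^i(1-y)^{r-i},\qquad H(y)=\frac{\theta y-g(y)}a,\qquad F(y;x)=b\bigl(x-H(y)\bigr).\]
Thus $H$ is a polynomial with $H(0)=0$ and $H(1)=1$, and $\theta F$ is the function $F_1$ of \cite{HJY}. For $x\in(0,1)$, a solution $y\in(0,1)$ of $H(y)=x$ is \emph{stable} if $H$ is increasing near $y$, \emph{unstable} if $H$ is decreasing near $y$, and a \emph{touchpoint} if it is a local extremum of $H$. Let $\cT$ be the set of $x\in(0,1)$ for which there is a touchpoint. It has at most $r-1$ elements.

By \cite[Theorem 2.2]{HJY}, $\nu_n$ almost surely converges weakly to a measure $\nu$, whose distribution function we denote by $\Psi$. Moreover, for each fixed $x\in(0,1)$, the limits of $\Psi_n(x)$ which have positive probability are the stable solutions and the touchpoints. Our main theorem treats all $x$ at once.

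\begin{thm}\label{t:main}
Almost surely, the following hold simultaneously for all $x\in[0,1]$.
\begin{enumerate}
\item The limits $\psi^+(x)=\lim_n\Psi_n(x)$ and $\psi^-(x)=\lim_n\Psi_n(x-)$ exist and solve $H(y)=x$. If $0<x<1$, neither is unstable.
\item We have
\begin{align*}
\Psi(x)&=\inf\{y>\psi^+(x):H(y)>x\}&&\text{if }x<1,\\
\Psi(x-)&=\sup\{y<\psi^-(x):H(y)<x\}&&\text{if }x>0.
\end{align*}
\item If $x\notin\cT\cup\{0,1\}$ is an atom of $\nu$, then $x$ is the location of a vertex $v$, and $D_n(v)\to\nu(\{x\})$.
\end{enumerate}
\end{thm}

In particular $D_\infty(v)=\lim_nD_n(v)$ exists for every $v$, and $v$ is a persistent hub exactly when $D_\infty(v)>0$.

Next we identify the possible limit functions. A \emph{profile} is a non-decreasing right-continuous function $\Phi:[0,1]\to[0,1]$ with $\Phi(1)=1$ and $H(\Phi(x))=x$ for all $x$; we set $\Phi(0-)=0$. By Rolle's theorem a profile has at most $r-1$ jumps. Call a jump at $z$ \emph{one-sided} if either $z<1$ and $H\le z$ on $[\Phi(z-),\Phi(z)]$, or $z>0$ and $H\ge z$ on that interval. Such a jump can only occur at a point of $\cT\cup\{0,1\}$.

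\begin{thm}\label{t:law}
Almost surely, $\Psi$ is a profile all of whose jumps outside $\cL$ are one-sided. Conversely, if $\Phi$ is a profile all of whose jumps outside $\cL_0$ are one-sided, then $\Prob(\Psi=\Phi)>0$.
\end{thm}

Since any $G_N$ can serve as the initial tree, this determines the null sets of the law of $\Psi$. A measurable set of profiles has positive probability if and only if, for some $N$ and a set of $(z_1,\dots,z_N)$ of positive Lebesgue measure, it contains a profile whose jumps outside $\cL_0\cup\{z_1,\dots,z_N\}$ are all one-sided.

The third result deals with the atoms in $\cT\cup\{0,1\}$. By Theorem \ref{t:main}, there is an atom at $0$ exactly when $H$ is negative immediately to the right of $0$, as happens if $r\Xi_1>2+\alpha$. In that case let $q_*$ be the least positive zero of $H$. This is the mass of the atom, unless $H$ has a local maximum at $q_*$.

\begin{thm}\label{t:deg}
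The following hold almost surely.
\begin{enumerate}
\item Let $J\subseteq[0,1]$ be a closed interval with $\nu(J\cap\{0,1\})=0$, and let $\delta>0$. Then all but finitely many $j$ with $x_j\in J$ satisfy
\[\sup_{n\ge j}D_n(v_j)\le j^{-1+\delta}.\]
Consequently $\max\{|D_n(v_j)-D_\infty(v_j)|:j\le n,\ x_j\in J\}\to0$.
\item If $\nu$ has an atom at $0$, then for every $\eps>0$ there are infinitely many $j$ with $x_j<\eps$ and $\sup_{n\ge j}D_n(v_j)>q_*-\eps$. The symmetric statement holds at $1$.
\end{enumerate}
\end{thm}

The exponent $-1$ is optimal, since $D_j(v_j)=a/S_j$. Suppose that no initial vertex is located in $\cT$. Then Theorems \ref{t:main} and \ref{t:deg} show that the nature of an atom is determined by its position. It is non-extensive in $\cT$, extensive without a persistent hub at $0$ and $1$, and due to a single persistent hub everywhere else.

Finally we describe the non-extensive condensate at a non-degenerate local maximum of $H$; local minima are symmetric.

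\begin{thm}\label{t:wave}
Let $p$ be a touchpoint with $H''(p)<0$, and put $z=H(p)$ and $q=\inf\{y>p:H(y)>z\}$. Suppose that $H<z$ on $(p,q)$ and $H'(q)>0$, and set
\[A=\frac{2\pi^2}{b^2|H''(p)|}.\]
Conditionally on the event $\{\Psi_n(z)\to p\}$, the following hold.
\begin{enumerate}
\item Almost surely there is a solution $\phi:\mathbb R\to(p,q)$ of $\phi'=F(\phi;z)$ such that, for all $u\in\mathbb R$,
\[\Psi_n\left(z+\frac A{(\log n)^2}+\frac{2Au}{(\log n)^3}\right)\to\phi(u).\]
\item The largest degree in $G_n$ of a vertex located in $(z,z+1/\log n)$ is $n(\log n)^{-3+o(1)}$, where $o(1)$ tends to $0$ in probability.
\end{enumerate}
\end{thm}

The function $\phi$ is deterministic up to translation. It increases from $p$ to $q$, so the wave accounts for the whole mass $q-p$.

\section{Proofs}\label{s:proofs}

We write $C,c$ for positive constants which may change from line to line, and $\asymp$ for equality up to such constants. Replacing every location $x$ by $1-x$ and reversing the ranks gives a model of the same kind, in which $\Psi_n(x)$ becomes $1-\Psi_n((1-x)-)$ and $H(y)$ becomes $1-H(1-y)$. This is what we mean by symmetry. Put
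\[\lambda(y)=g'(y)/\theta,\qquad\text{so that}\qquad \partial_yF(y;x)=\lambda(y)-1=-bH'(y).\]

\subsection{Preliminary estimates}

Call a $[0,1]$-valued process $(y_n)$ an \emph{$x$-chain} if
\[S_{n+1}y_{n+1}=S_ny_n+\Delta_{n+1},\qquad\Delta_{n+1}=a\mathbf1\{x_{n+1}\le x\}+\mathbf1\{B_{n+1}\ge\kappa_{n+1}\},\]
where, given the past, $B_{n+1}$ is binomial with parameters $r,y_n$ and is independent of $(x_{n+1},\kappa_{n+1})$. For fixed $x$, both $\Psi_n(x)$ and $\Psi_n(x-)$ are $x$-chains. If $x$ is $\cF_j$-measurable, this remains true from time $j$ onwards, conditionally on $\cF_j$. We have $0\le\Delta_{n+1}\le\theta$, and $\xi_{n+1}=\Delta_{n+1}-ax-g(y_n)$ has conditional mean zero. This gives the stochastic approximation equation of \cite{HJY},
\begin{equation}\label{e:sa}
y_{n+1}-y_n=\bigl(\theta F(y_n;x)+\xi_{n+1}\bigr)/S_{n+1}.
\end{equation}

We use the usual comparison with a differential equation (see \cite{Pe07}), uniformly in $x$. Let $R_n=\sum_{k>n}\xi_k/S_k$, set $Y(\log n)=y_n+R_n$, and interpolate linearly. Write $Y^x$ for the path obtained from $\Psi_n(x)$. By \eqref{e:sa}, the slope of $Y$ on $[\log n,\log(n+1)]$ is $F(y_n;x)+O(1/n)$. Hence on this interval, provided $|R_n|\le1$,
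\begin{equation}\label{e:err}
\operatorname{err}(t):=|Y(t)-y_n|+|Y'(t)-F(Y(t);x)|\le C(|R_n|+1/n).
\end{equation}

\begin{lem}\label{l:ode}
Almost surely, $\operatorname{err}(t)=O(te^{-t/2})$ as $t\to\infty$, uniformly over all the chains $\Psi_n(x)$ and $\Psi_n(x-)$ with $x\in[0,1]$.
\end{lem}
\begin{proof}
Let $M_n(x)=\sum_{k\le n}\xi_k$ for the chain $\Psi_n(x)$. By Azuma's inequality and the Borel--Cantelli lemma, for all large $n$ we have $|M_n(x)|\le\sqrt n\log n$ at all multiples $x$ of $n^{-4}$. Also, for all large $n$, the locations in $G_n$ cut $[0,1)$ into half-open intervals longer than $2n^{-4}$, since this fails with probability $O(n^{-2})$. On each such interval $M_n(x)+anx$ is constant. Therefore $\sup_x|M_n(x)|=O(\sqrt n\log n)$, and the bound passes to left limits. Summation by parts gives $R_n=O(n^{-1/2}\log n)$ uniformly, and we apply \eqref{e:err}.
\end{proof}

In particular there is a random $T_0$ such that $\operatorname{err}(t)\le e^{-t/3}$ for all $t\ge T_0$ and all these chains. If $T\ge T_0$ and $|F(y;x)|>e^{-T/3}$, then after time $T$ the level $y$ can be crossed only in the direction given by the sign of $F(y;x)$. We call such a level a \emph{barrier}.

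\begin{lem}\label{l:lim}
Almost surely, for all $x$ the limits $\psi^\pm(x)$ exist and solve $H(y)=x$, and part 2 of Theorem \ref{t:main} holds.
\end{lem}
\begin{proof}
By symmetry we consider only $\psi^+$. All but finitely many levels are eventually barriers for $Y^x$, so $Y^x$ converges. Its limit is a zero of $F(\cdot\,;x)$, since otherwise its derivative would have a non-zero limit. Thus $\Psi(x)=\lim_{x'\downarrow x}\psi^+(x')$ for $x<1$.

Let $q$ be the infimum in the statement. If $x'>x$ then $\psi^+(x')>\psi^+(x)$ and $H(\psi^+(x'))>x$, so $\Psi(x)\ge q$. Conversely, let $y>\psi^+(x)$ with $H(y)>x$. For large $N$ we have $\Psi_N(x)+N^{-1/3}<y$, and $y$ is an upper barrier after time $\log N$ for all $x'$ in a fixed neighbourhood of $x$. As $G_N$ is finite, $\Psi_N(x')=\Psi_N(x)$ for all $x'>x$ close enough to $x$. For these $x'$ we get $\psi^+(x')\le y$, and so $\Psi(x)\le q$.
\end{proof}

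We next estimate individual degrees, using martingales of a kind familiar in preferential attachment \cite{Mo}. For $k\ge j\ge1$, let $\lambda_k(v_j)$ be the average of $\lambda$ over the interval $[\Psi_k(x_j-),\Psi_k(x_j)]$, which has length $D_k(v_j)$. Put
\[\Pi_n(v_j)=\frac1j\exp\Biggl(\sum_{k=j}^{n-1}\frac{\lambda_k(v_j)-1}k\Biggr).\]

\begin{lem}\label{l:deg}
Almost surely, for every $\delta>0$ and all sufficiently large $j$, we have $D_n(v_j)\le j^\delta\Pi_n(v_j)$ for all $n\ge j$. Also, for all $n\ge j\ge1$ and $u>0$,
\[\Prob\bigl(D_n(v_j)\le u\Pi_n(v_j)\mid\cF_j\bigr)\le Cu^{a/2}.\]
\end{lem}
\begin{proof}
We omit $v_j$ from the notation. Given $\cF_k$, the weight increases by $1$ with probability $g(\Psi_k(x_j))-g(\Psi_k(x_j-))=h_kw_k$, where $h_k=\theta\lambda_k/S_k=\lambda_k/k+O(k^{-2})$. Note that $h_k\le1/a$, because $w_k\ge w_j=a$. So for each $s\ge-a/2$,
\[\frac{\Gamma(w_n+s)}{\Gamma(w_n)}\prod_{k=j}^{n-1}(1+sh_k)^{-1},\qquad n\ge j,\]
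is a positive martingale with initial value $\Gamma(a+s)/\Gamma(a)$. It is comparable to $(D_n/\Pi_n)^s$, with constants independent of $j$ and $n$. The maximal inequality with $s=2/\delta$ and the Borel--Cantelli lemma give the first claim. Markov's inequality with $s=-a/2$ gives the second.
\end{proof}

The last estimate is a quantitative form, for our chains, of non-convergence to unstable zeros \cite{Pe90}. The exact exponent will matter.

\begin{lem}\label{l:ball}
Let $p\in(0,1)$ satisfy $H(p)\in(0,1)$ and $\lambda_0:=\lambda(p)\ge1$, and let $0<\eps<1$. There are $\eta>0$ and constants $C_N$ with the following property. Let $|u-p|\le\eta$, and let $(y_k)_{k\ge N}$ be an $H(u)$-chain, except that at one deterministic time the increment $\Delta$ may be any element of $[0,\theta]$. Then for $n\ge N$ and $\rho\ge n^{-1/2}$,
\[\Prob\bigl(|y_k-u|\le\eta\text{ for }N\le k\le n,\text{ and }|y_n-u|\le\rho\bigr)\le C_N\,\rho\,n^{1-\lambda_0+\eps}.\]
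\end{lem}
\begin{proof}
The conditional law of $\Delta_{k+1}$ depends continuously on $(x,y_k)$. Let $\sigma^2$ be its variance at $(H(p),p)$. This is positive, as is seen by conditioning on $(x_{k+1},\kappa_{k+1})$. Put $\mu=\lambda_0-\eps/2>1/2$ and, for a parameter $\beta\ge0$,
\[X_k=S_k(y_k-u),\qquad V_k=\frac{\sigma^2k}{2\mu-1}+\beta k^{2\mu},\qquad U_k=V_k^{-1/2}\exp\Bigl(-\frac{X_k^2}{2V_k}\Bigr).\]
Suppose that $|y_k-u|\le\eta$. Below, $o(\cdot)$ refers to the limit $\eta\to0$, $k\to\infty$, and all estimates are uniform in $u$, $y_k$ and $\beta$. The increment $d=X_{k+1}-X_k=\Delta_{k+1}-\theta u$ satisfies $|d|\le\theta$. At an ordinary step, with expectations conditional on the past,
\[\E d=g(y_k)-g(u)=(\lambda_0+o(1))X_k/k,\qquad\E d^2=\sigma^2+o(1).\]
Let $s=\sigma^2k/V_k\in(0,2\mu-1]$ and $Q=X_k^2/V_k$. Then $V_{k+1}/V_k=1+(2\mu-s)/k+O(k^{-2})$, and
\[L:=\log\frac{U_{k+1}}{U_k}=-\frac12\log\frac{V_{k+1}}{V_k}+\frac Q2\Bigl(1-\frac{V_k}{V_{k+1}}\Bigr)-\frac{2X_kd+d^2}{2V_{k+1}}.\]
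In particular $L=-X_kd/V_{k+1}+O((1+Q)/k)$. Since $X_k/V_k=O(\eta)$ and $Q/k=O(\eta^2)$, we have $L=o(1)$, and
\[k\,\E L=-\mu+(\mu-\lambda_0-s/2)Q+o(1+Q),\qquad k\,\E L^2=sQ+o(1+Q).\]
Therefore
\[k(\E e^L-1)=-\mu-\eps Q/2+o(1+Q)\le-(\lambda_0-\eps)\]
if $\eta$ is small and $k$ is large.

We may assume that $N$ is large. Then $k^{\lambda_0-\eps}U_k$, set to zero from the first time that $|y_k-u|>\eta$, satisfies the supermartingale inequality at every ordinary step. At the exceptional step it grows by a factor of at most $2$, and its initial value is bounded uniformly in $\beta$. Take $\beta=\rho^2n^{2-2\mu}$. Then $V_n\asymp\rho^2n^2$, so $U_n\ge c/(\rho n)$ on the event in the statement. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We show that almost surely there is no $x\in(0,1)$ for which $u=\psi^+(x)$ is unstable. For such an $x$, the function $F(y;x)$ has the sign of $y-u$ near $u$. Hence $|Y^x(t)-u|$ eventually decreases at rate at most $\operatorname{err}(t)$. As it tends to zero, Lemma \ref{l:ode} gives
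\begin{equation}\label{e:close}
|\Psi_n(x)-u|=O(n^{-1/2}\log n).
\end{equation}
For fixed $x$ and unstable $u$, this has probability zero, by Lemma \ref{l:ball} with $p=u$, $\eps=1/4$ and $\rho=n^{-1/3}$. Conditioning on $\cF_j$, the same holds for $x=x_j$. This disposes of $\cL$ and of the finitely many critical values of $H$. It remains to exclude $x\notin\cL$ with $\lambda(\psi^+(x))>1$.

The idea is that the chain at such an $x$ stays close, until long after time $m$, to the chain at one of the locations $x_1,\dots,x_m$. Lemma \ref{l:ball} shows that it is unlikely that any of these $m$ chains remains near an unstable zero for so long.

Fix $p\in(0,1)$ with $H(p)\in(0,1)$ and $\lambda_0=\lambda(p)>1$, and choose $\eps>0$ with $6\eps<\min\{1,\lambda_0-1\}$. Take $\eta$ from Lemma \ref{l:ball}, and reduce it so that $1<\lambda\le\lambda_0+\eps$ on $I=[p-2\eta,p+2\eta]$. The restriction of $H$ to $I$ has a Lipschitz inverse, which we call $u(\cdot)$. By a countable covering, it is enough to show for each $N$ that almost surely there is no $x\notin\cL$ with
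\begin{equation}\label{e:bad}
|\psi^+(x)-p|<\eta/2,\qquad|\Psi_k(x)-\psi^+(x)|\le\eta/2\quad\text{for all }k\ge N.
\end{equation}

Almost surely, for all large $m$, every subinterval of $[0,1]$ of length $m^{-1+\eps}$ contains at least one of $x_1,\dots,x_m$, and for each $k\ge m$ it contains at most $4km^{-1+\eps}$ of $x_1,\dots,x_k$. This follows from Chernoff's bound for a grid of intervals and the Borel--Cantelli lemma.

Suppose that $x\notin\cL$ satisfies \eqref{e:bad}. Let $m$ be large, and let $x_i$ be the largest location in $G_m$ below $x$. Then $x-x_i\le m^{-1+\eps}$, and so $1\le i\le m$. Every $j$ with $x_j\in(x_i,x]$ exceeds $m$, and splitting into dyadic ranges of $j$ gives
\begin{equation}\label{e:sum}
\sum_{j:\,x_j\in(x_i,x]}j^{-\lambda_0}\le\sum_{h\ge0}2^{h+3}m^\eps(2^hm)^{-\lambda_0}\le Cm^{\eps-\lambda_0}.
\end{equation}
Put $n=\lceil m^{\lambda_0/(\lambda_0-1/2)}\rceil$, so that $m\le n\le m^2$ and $n^{\lambda_0-1/2}\asymp m^{\lambda_0}$. We claim that
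\begin{equation}\label{e:gap}
\Psi_k(x)-\Psi_k(x_i)\le Cm^{3\eps}n^{-1/2}\le\eta/4\qquad\text{for all }k\le n.
\end{equation}
The second inequality holds for large $m$, and the left-hand side vanishes for $k\le m$. Let $m<k\le n$, and suppose that the left-hand side is at most $\eta/4$ at all earlier times. Then $[\Psi_l(x_i),\Psi_l(x)]\subseteq I$ for $m\le l<k$. So each vertex $v_j$ of $G_k$ located in $(x_i,x]$ has $\lambda_l(v_j)\le\lambda_0+\eps$ for $j\le l<k$, and Lemma \ref{l:deg} gives
\[D_k(v_j)\le j^\eps\,\Pi_k(v_j)\le Ck^{\lambda_0-1+\eps}j^{-\lambda_0}.\]
By \eqref{e:sum}, these shares sum to at most $Cn^{\lambda_0-1+\eps}m^{\eps-\lambda_0}\le Cm^{3\eps}n^{-1/2}$. This proves \eqref{e:gap} by induction.

We also have $|u(x_i)-\psi^+(x)|\le Cm^{-1+\eps}\le Cm^\eps n^{-1/2}$. Together with \eqref{e:close}, \eqref{e:bad} and \eqref{e:gap}, this shows that the following event $\mathcal B_m$ occurs for all large $m$: there is $i\in\{1,\dots,m\}$ such that $u(x_i)$ is defined, $|u(x_i)-p|\le\eta$, and
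\[|\Psi_k(x_i)-u(x_i)|\le\eta\quad(N\le k\le n),\qquad|\Psi_n(x_i)-u(x_i)|\le m^{4\eps}n^{-1/2}.\]
Now fix $i$ and condition on the value of $x_i$. This affects only step $i$ of the construction, so $(\Psi_k(x_i))_k$ is an $x_i$-chain with at most one exceptional step. Lemma \ref{l:ball} gives
\[\Prob(\mathcal B_m)\le m\cdot C_Nm^{4\eps}n^{1/2-\lambda_0+\eps}\le Cm^{1-\lambda_0+6\eps}\to0.\]
Hence the probability that $\mathcal B_m$ occurs for all large $m$ is zero, as required.

By symmetry $\psi^-(x)$ is never unstable either, and with Lemma \ref{l:lim} this proves parts 1 and 2. If $x\notin\cT\cup\{0,1\}$, both $\psi^+(x)$ and $\psi^-(x)$ must be stable. Part 2 then gives $\nu(\{x\})=\psi^+(x)-\psi^-(x)=\lim_n\nu_n(\{x\})$, which is part 3.\qed

\subsection{Proof of Theorem \ref{t:law}}

We need a moving barrier at a touchpoint. It expresses the fact, which underlies the work of Pemantle \cite{Pe91}, that the approach to a touchpoint can be much slower than the decay of the noise.

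\begin{lem}\label{l:bar}
Let $p$ be a local maximum of $H$, let $z=H(p)$, and let $0<\delta'<\delta$. The following holds for all $T$ exceeding a deterministic constant. If $Y(T)<p-e^{-\delta'T}$ and $Y'(s)\le F(Y(s);z)+2e^{-\delta s}$ for $s\in[T,t]$, then $Y(t)<p-e^{-\delta't}$.
\end{lem}
\begin{proof}
At the first $s$ with $Y(s)=p-e^{-\delta's}$, the left derivative of $Y$ would be at least $\delta'e^{-\delta's}$. Since $H'(p)=0$, it is at most $Ce^{-2\delta's}+2e^{-\delta s}$, which is smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
By Theorem \ref{t:main}, $\Psi$ is a profile. If $z\in(0,1)\setminus\cL$, then $\psi^+(z)=\psi^-(z)$ is stable or a touchpoint. Part 2 of that theorem gives no jump in the first case and a one-sided jump in the second. Since $\psi^+(0)=0$ and $\psi^-(1)=1$, it also shows that any jump at $0$ or $1$ is one-sided.

For the converse, we assign targets to some chains at each jump $z\in(0,1)$ of $\Phi$. If $z\in\cL_0$, give $\Psi_n(z-)$ the target $\Phi(z-)$ and $\Psi_n(z)$ the target $\Phi(z)$. Otherwise these two chains almost surely coincide; give them the target $\Phi(z-)$ if $H\le z$ on $[\Phi(z-),\Phi(z)]$, and $\Phi(z)$ if not. As $\Phi$ is a profile, $H<z$ immediately to the left of $\Phi(z-)$ and $H>z$ immediately to the right of $\Phi(z)$. In particular no target is unstable.

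Suppose that all these chains converge to their targets. By part 2 of Theorem \ref{t:main}, $\Psi$ and $\Phi$ then have the same values and left limits at $0$, at $1$ and at all jumps of $\Phi$. If $z<z'$ are consecutive such points, then $H$ is injective on $[\Phi(z),\Phi(z'-)]$, so $\Psi=\Phi$ on $(z,z')$. It therefore suffices to show that the chains converge to their targets with positive probability.

List the targets as $p_1<\dots<p_h$. The corresponding chains divide $[0,1]$ into $h+1$ cells, each an interval of positive length or a point of $\cL_0$. Let $p_i'$ be $p_i-\eta$, $p_i+\eta$ or $p_i$ according as $p_i$ is a local maximum, a local minimum or stable, and put
\[e_i=\theta p_i'-aH(p_i)=g(p_i)+\theta(p_i'-p_i).\]
As $g$ is strictly increasing, we can choose $\eta>0$ so that $0<e_1<\dots<e_h<1$, and so that $p_i$ is the only solution of $H(y)=H(p_i)$ in $[p_i-2\eta,p_i+2\eta]$.

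At each step, with positive probability, the new vertex lies in any prescribed cell of positive length and has any prescribed parent, since one vertex may be sampled $r$ times. Use the first few steps to make every cell non-empty. We can then arrange, with positive probability, that for every $i$ the first $i$ cells contain a proportion $H(p_i)+O(1/N)$ of $v_1,\dots,v_N$ and a proportion $e_i+O(1/N)$ of their parents, counted with multiplicity. The $i$th chain is then at $p_i'+O(1/N)$ at time $N$.

Given such a history, Azuma's inequality shows that $|R_n|\le n^{-2/5}$ for all $n\ge N$ and all $h$ chains, with probability at least $1-2h\sum_{n\ge N}\exp(-cn^{1/5})$. For large $N$ this is positive, and on this event \eqref{e:err} gives $\operatorname{err}(t)\le e^{-t/3}$ for $t\ge\log N$. If $p_i$ is stable, the $i$th path is confined by barriers at $p_i\pm2\eta$. If $p_i$ is a local maximum, it is confined to $(p_i-2\eta,p_i)$ by a barrier and Lemma \ref{l:bar}. Local minima are symmetric. In each case the limit must be $p_i$.
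\end{proof}

\subsection{Proof of Theorem \ref{t:deg}}

In the next three lemmas, $p\in(0,1)$ is a local maximum of $H$ with $z=H(p)\in(0,1)$.

\begin{lem}\label{l:slow}
Let $y_n$ be $\Psi_n(z)$ or $\Psi_n(z-)$. Almost surely on $\{y_n\to p\}$, for every $\delta>0$ we have $y_n<p-n^{-\delta}$ for all large $n$.
\end{lem}
\begin{proof}
Let $0<\delta'<\min\{\delta,1/3\}$. Lemma \ref{l:ball}, with $\lambda_0=1$, $\eps=\delta'/2$ and $\rho=2n^{-\delta'}$, shows that almost surely $|y_n-p|>2n^{-\delta'}$ infinitely often. If $y_n\to p$, then eventually $Y'(t)\ge-e^{-t/3}$, because $F(\cdot\,;z)\ge0$ near $p$. Thus $y_n\le p+O(n^{-1/3})$. It follows that $Y(T)<p-e^{-\delta'T}$ for arbitrarily large $T$. By Lemma \ref{l:bar} this holds for all large $T$, which gives the result.
\end{proof}

Let $q=\inf\{y>p:H(y)>z\}$, which is stable. Fix $\eta>0$ such that $H$ is increasing on $[p-\eta,p]$ and on $[q-3\eta,q+3\eta]$. Let $c_0\ge0$ be the minimum of $1-\lambda$ on the second interval. If $H'(q)>0$, we choose $\eta$ so that $c_0>0$. Fix also $0<\delta<1/6$.

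\begin{lem}\label{l:pass}
Almost surely on $\{\psi^+(z)=p\}$, there are $T$ and $\eps_0>0$ such that the following holds for every $x\in(z,z+\eps_0)$. After time $T$ the path $Y=Y^x$ stays in $(p-\eta,q+\eta)$, and it meets $q-\eta$ exactly once, crossing upwards at a time $t_x$. Writing $F_t=F(Y(t);x)$, for $T\le s\le t\le t_x$ we have, uniformly in $x$,
\begin{gather}
F_t\ge e^{-\delta t},\qquad\int_s^tF_u\,du\le C,\label{e:F}\\
\int_{Y(s)}^{Y(t)}\frac{dy}{F(y;x)}=t-s+O(e^{-s/6}),\label{e:time}\\
\int_s^t\bigl(\lambda(Y(u))-1\bigr)\,du=\log\frac{F_t}{F_s}+O(1).\label{e:log}
\end{gather}
\end{lem}
\begin{proof}
Let $\ell$ be the order of the zero of $H-z$ at $p$, and let $\delta'=\delta/(2\ell)$. By Lemma \ref{l:slow} we can take $T=\log N$ large, with $p-\eta/2<\Psi_N(z)<p-2N^{-\delta'}$. Choose $\eps_0$ so that, for $z<x<z+\eps_0$, we have $\Psi_N(x)=\Psi_N(z)$ and $F(q+\eta;x)\le F(q+\eta;z)/2<0$. Then $p-\eta<Y(T)<p-e^{-\delta'T}$. The levels $p-\eta$ and $q-\eta$ can only be crossed upwards, and $q+\eta$ only downwards. Since $\psi^+(x)\ge q$, the first assertions follow.

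Let $T\le t\le t_x$. As $H\le z$ on $[p-\eta,q]$, we have $F_t\ge b(x-z)$. If $b(x-z)<e^{-\delta t}$, then Lemma \ref{l:bar} applies on $[T,t]$, and gives $F_t\ge ce^{-\ell\delta't}\ge e^{-\delta t}$. So $F_t\ge e^{-\delta t}$ in all cases, and hence
\[|Y'(t)/F_t-1|\le e^{-t/6}\le1/2.\]
Integrating gives \eqref{e:time}. The bound $F_t\le2Y'(t)$ gives the rest of \eqref{e:F}. Finally, \eqref{e:log} follows from $\frac d{dt}\log F_t=(\lambda(Y(t))-1)Y'(t)/F_t$.
\end{proof}

\begin{lem}\label{l:fold}
In the setting of Lemma \ref{l:pass}, the following hold for all sufficiently large $j$ with $x=x_j\in(z,z+\eps_0)$, and all $n\ge j$, where $t=\log n$.
\begin{enumerate}
\item If $t\le t_x$, then $\Pi_n(v_j)\asymp F_t/(jF_{\log j})$ and $D_n(v_j)\le j^{-1+3\delta}F_t$.
\item If $t>t_x$, then $D_n(v_j)\le j^{-1+3\delta}\exp\bigl(-c_0(t-\max\{t_x,\log j\})\bigr)$.
\end{enumerate}
\end{lem}
\begin{proof}
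We use induction on $n$, and omit $v_j$ from the notation. For $\log k\le u\le\log(k+1)$ we have $\lambda_k=\lambda(Y(u))+O(D_k+k^{-1/3})$. So if $t\le t_x$, then \eqref{e:log} gives
\[\log(j\Pi_n)=\log\frac{F_t}{F_{\log j}}+O\Biggl(1+\sum_{k=j}^{n-1}\frac{D_k}k\Biggr).\]
Since $u\mapsto F_u$ is Lipschitz, the induction hypothesis and \eqref{e:F} bound the last sum by $Cj^{-1+3\delta}\le1$. This proves the estimate for $\Pi_n$. Lemma \ref{l:deg} and \eqref{e:F} then give $D_n\le Cj^{-1+2\delta}F_t$, which proves part 1.

Let $n_1$ be the least integer with $n_1\ge j$ and $\log n_1>t_x$. Then $\Pi_{n_1}\le Cj^{-1+\delta}$, by part 1 if $n_1>j$ and trivially otherwise. If part 2 holds at times $n_1\le k<n$, then at these times $D_k\le\eta$, and so $[\Psi_k(x-),\Psi_k(x)]\subseteq[q-3\eta,q+3\eta]$. Therefore $\Pi_n\le\Pi_{n_1}(n/n_1)^{-c_0}$, and Lemma \ref{l:deg} gives part 2 at time $n$.
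\end{proof}

\begin{proof}[Proof of Theorem \ref{t:deg}, part 1]
There are finitely many touchpoints, so almost surely the preceding lemmas hold for all of them and all rational $\delta$. By compactness and symmetry, it suffices to prove the bound for vertices located in $(z,z+\eps_0)$, for each $z\in J\setminus\{1\}$ and some $\eps_0>0$ depending on $z$. Let $p=\psi^+(z)$. If $z>0$ and $p$ is a local maximum, we use Lemma \ref{l:fold}, in which $\delta$ is arbitrarily small.

Otherwise, by Theorem \ref{t:main}, either $p$ is stable, or it is a local minimum, or $z=p=0$ and there is no atom at $0$. In each case $\Psi(z)=p$, and $H$ is increasing on an interval $I$ which contains a right neighbourhood of $p$ and contains $\Psi_n(z)$ for all large $n$. For a local minimum this uses the symmetric version of Lemma \ref{l:slow}. For small $\eps_0$ we then have $[\Psi_n(z),\Psi_n(z+\eps_0)]\subseteq I$ for all large $n$. Since $\lambda\le1$ on $I$, all large $j$ with $x_j\in(z,z+\eps_0)$ satisfy $\Pi_n(v_j)\le1/j$ for all $n\ge j$, and Lemma \ref{l:deg} applies.

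The uniform convergence follows because each of the finitely many remaining shares converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:deg}, part 2]
Fix $0<q_1<q_2<q_3<q_*$ with $q_2-q_1>q_*-\eps$, and let $\ell\ge1$ be the order of the zero of $H$ at $0$. Uniformly for $0<x<\min\{\eps,q_3-q_2\}$ and $0\le y\le q_3$, we have $F(y;x)\asymp x+y^\ell$. Hence $\tau(y)=\int_0^ydu/F(u;x)$ satisfies
\begin{equation}\label{e:tau}
\tau(y)\ge\frac{cy}{x+y^\ell},\qquad\tau(y)\ge c\log(1+y/x),\qquad\tau(q_3)-\tau(q_1)\le C.
\end{equation}

We first show that $\tau$ increases almost deterministically along a chain. Let $(y_k)_{k\ge m}$ be an $x$-chain with a given starting value $y_m<q_2$, where $mx\ge K\ge1$. Let $\sigma$ be the first $k$ with $y_k\ge q_2$. For $k<\sigma$ put $Z_k=(y_{k+1}-y_k)/F(y_k;x)$. We have $|y_{k+1}-y_k|\le1/k\le x$, and $F(\cdot\,;x)$ changes by a bounded factor over such a distance. Taylor's theorem therefore gives
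\[\tau(y_{k+1})-\tau(y_k)=Z_k+O(Z_k^2).\]
Conditionally on the past, $\E Z_k=\theta/S_{k+1}$ by \eqref{e:sa}. Also, using $\E\Delta_{k+1}\le C(x+y_k)$ and \eqref{e:tau},
\[\E Z_k^2\le\frac{C(x+y_k)}{k^2(x+y_k^\ell)^2}\le\frac{C(1+\tau(y_k))}{k^2x}.\]
Put $s_k=\sum_{i=m}^{k-1}\theta/S_{i+1}=\log(k/m)+O(1)$. As $\sum_{k\ge m}(k^2x)^{-1}\le2/K$, the discrete Gronwall inequality gives $\E\tau(y_{k\wedge\sigma})\le C(1+\tau(y_m)+s_k)$. It follows that $\E\sum_{m\le k<\sigma}Z_k^2\le C(1+\tau(y_m))/K$. By the inequalities of Doob and Markov, we can fix $K$ so large that, with probability at least $3/4$,
\begin{equation}\label{e:clock}
|\tau(y_k)-\tau(y_m)-s_k|\le(1+\tau(y_m))/4\qquad\text{for all }m\le k\le\sigma.
\end{equation}
This event implies $\sigma<\infty$, since $s_k\to\infty$.

Let $L$ be a large integer. Consider the event that exactly one vertex $v$ of $G_m$ is located in $[0,2K/m]$, that its location $x$ is at least $K/m$, and that $w_m(v)\ge L$. We claim that, given $\cF_N$, this has probability at least $c(K,L)>0$ for all large $m$. The probability that the conditions on locations hold, with $v$ born by time $m/2$, tends to $Ke^{-2K}/2$. Note that $\Xi_1>0$, because $H'(0)\le0$. Given the conditions on locations, at each step in $(m/2,m]$ rank $1$ is chosen with probability at least $\Xi_1/2$, and independently $v$ is sampled with probability at least $a/S_m$. So $v$ gains $L$ edges with probability bounded below, which proves the claim.

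On this event put $y_k=\Psi_k(x)$ and $y_k^-=\Psi_k(x-)$, so that $y_m^-=0$ and $y_m/x\ge cL/K$. If $y_m\ge q_2$, then already $D_m(v)\ge q_2$. Otherwise, with probability at least $1/2$ both chains satisfy \eqref{e:clock}. At the time $\sigma$ when the upper chain reaches $q_2$, we then have
\[\tau(y_\sigma)-\tau(y_\sigma^-)\ge\tfrac34\tau(y_m)-\tfrac12>\tau(q_3)-\tau(q_1),\]
by \eqref{e:tau}, if $L$ is large enough. Thus $y_\sigma^-<q_1$ and $D_\sigma(v)>q_2-q_1$.

Let $\mathcal A_N$ be the event that some $j>N$ has $x_j<\eps$ and $\sup_nD_n(v_j)>q_*-\eps$. We have shown that $\Prob(\mathcal A_N\mid\cF_{N'})\ge\Prob(\mathcal A_{N'}\mid\cF_{N'})\ge c$ for all $N'\ge N$. By L\'evy's zero--one law, every $\mathcal A_N$ occurs almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{t:wave}}

We use the notation of Lemma \ref{l:pass}, now with $c_0>0$. Constants may be random, but are almost surely finite. The first step is to prove that there is a finite random variable $\Theta$ such that
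\begin{equation}\label{e:tx}
t_x-\sqrt{A/(x-z)}\to\Theta\qquad\text{as }x\downarrow z.
\end{equation}
The leading term is the classical time of passage through a saddle-node bottleneck \cite[Section 4.3]{St}.

For fixed $y\in(p-\eta,p)$, let $I_x(y)=\int_y^{q-\eta}du/F(u;x)$. Near $p$ use the smooth coordinate $w=\operatorname{sgn}(u-p)\sqrt{z-H(u)}$, with inverse $u=\chi(w)$, so that $\chi'(0)=\sqrt{2/|H''(p)|}$. A small range $|w|\le w_0$ contributes
\[\frac1b\int_{-w_0}^{w_0}\frac{\chi'(w)\,dw}{x-z+w^2}\]
to $I_x(y)$. The odd part of $\chi'$ integrates to zero, and the even part is $\chi'(0)+O(w^2)$. The constant term contributes $\sqrt{A/(x-z)}-2\chi'(0)/(bw_0)+o(1)$. The $O(w^2)$ term and the remainder of $I_x(y)$ converge by dominated convergence. Thus $I_x(y)-\sqrt{A/(x-z)}$ has a finite limit.

Now let $m$ be large and take $y=\Psi_m(z)$, so that $y<p-m^{-1/20}$ by Lemma \ref{l:slow}. For $x$ close enough to $z$ we have $\Psi_m(x)=y$. Then $|Y^x(\log m)-y|\le m^{-1/3}$, and $F(\cdot\,;x)\ge cm^{-1/10}$ between these two points. So \eqref{e:time} gives
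\[t_x=\log m+I_x(y)+O(m^{-1/6}).\]
The upper and lower limits in \eqref{e:tx} are therefore finite and differ by $O(m^{-1/6})$. Letting $m\to\infty$ proves \eqref{e:tx}.

Let $\phi_0$ solve $\phi_0'=F(\phi_0;z)$ with $\phi_0(0)=q-\eta$. By Lemma \ref{l:ode} and Gronwall's inequality, $Y^x(t_x+\cdot)\to\phi_0$ locally uniformly as $x\downarrow z$. Write $t=\log n$ and $z_n=z+A/t^2$. For $x=z_n+2Au/t^3$, equation \eqref{e:tx} gives $t-t_x\to u-\Theta$. This proves part 1, with $\phi(u)=\phi_0(u-\Theta)$.

For the upper bound in part 2, let $v_j$ be a vertex of $G_n$ with location $x\in(z,z+1/t)$. The least such $j$ tends to infinity with $n$, so Lemma \ref{l:fold} applies. If $\log j\ge t/3$, it gives $D_n(v_j)=O(n^{-1/6})$, so assume that $\log j<t/3$. If $x>z+4A/t^2$, then $t_x\le t/2+O(1)$ and $D_n(v_j)=O(n^{-c_0/2})$. So assume also that $x\le z+4A/t^2$, in which case $t_x>\log j$.

On $[p-\eta,q-\eta]$ we have $F(y;x)\asymp x-z+(y-p)^2$. Suppose that $t\le t_x$. If $Y(t)\le p$, then \eqref{e:time} on $[T,t]$ gives $t\le C/F_t$. If $Y(t)\ge p$, then \eqref{e:time} on $[t,t_x]$ gives $1+t_x-t\le C/F_t$. Using part 1 of Lemma \ref{l:fold} when $t\le t_x$, and part 2 otherwise, we obtain
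\[D_n(v_j)\le\frac{Cj^{-1+3\delta}}{\min\{t,1+|t-t_x|\}}\le\frac{Cj^{-1+3\delta}}{1+t^3|x-z_n|}.\]
The second inequality holds because $|x-z_n|\le3A/t^2$ and, by \eqref{e:tx}, $|x-z_n|\le C(1+|t-t_x|)/t^3$.

With probability $1-O(t^{-\delta})$, we have $|x_j-z_n|\ge t^{-\delta}j^{-1-\delta}$ for all $j\ge1$. On this event, with $\beta=(1-3\delta)/(1+\delta)$,
\[D_n(v_j)\le\frac{C(t^\delta|x-z_n|)^\beta}{(t^3|x-z_n|)^\beta}=Ct^{-(3-\delta)\beta}.\]
Since $\delta$ is arbitrarily small, this gives the upper bound.

For the lower bound, let $j\ge1$ be the first index with $x=x_j\in[z_n,z_n+t^{-3}]$. This is a stopping time with mean $t^3$. With probability tending to $1$ we have $j\le t^{3+\delta}$ and, by Lemma \ref{l:deg}, $D_n(v_j)\ge t^{-\delta}\Pi_n(v_j)$. By \eqref{e:tx}, $t_x=t+O(1)$, so $\Pi_n(v_j)\asymp\Pi_{n'}(v_j)$ for $n'=\lfloor e^{t_x}\rfloor$. Part 1 of Lemma \ref{l:fold} gives $\Pi_{n'}(v_j)\ge c/j$, because $F(q-\eta;z)>0$. Thus $D_n(v_j)\ge ct^{-3-2\delta}$, which completes the proof.\qed

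\section{Examples}\label{s:ex}

We return to the two examples of \cite{HJY}. For simplicity the initial locations are now independent and uniform; our theorems apply after conditioning on them.

\subsection{Middle of three}

Let $\Xi=(0,1,0)$. There is exactly one atom when $\alpha<-\frac12$, and none otherwise \cite{HJY}. Assume that $\alpha<-\frac12$, write $Z$ for the position of the atom, and put $d=\sqrt{-(1+2\alpha)/12}$. Then
\[H\bigl(\tfrac12+s\bigr)=\tfrac12+\frac{2s^3-6d^2s}{1+\alpha}.\]
The critical values of $H$ are $z_\pm=\frac12\pm4d^3/(1+\alpha)$, and they lie in $(0,1)$ exactly when $\alpha>-\frac78$. There is no atom at $0$ or $1$.

If $\alpha\le-\frac78$, then $\cT$ is empty. So there is almost surely a persistent hub, it carries the whole atom, and the second largest degree is $o(n)$. The law of $Z$ is equivalent to Lebesgue measure on $(0,1)$.

If $-\frac78<\alpha<-\frac12$, then the law of $Z$ is equivalent to the sum of Lebesgue measure on $[z_-,z_+]$ and point masses at $z_-$ and $z_+$. Almost surely, there is a persistent hub if and only if $z_-<Z<z_+$. When $Z=z_\pm$, the atom has mass $3d$, and yet the maximum degree of $G_n$ is $o(n)$. In this case Theorem \ref{t:wave} applies with
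\[A=\frac{\pi^2(2+\alpha)^2}{6(1+\alpha)d}.\]
For $\alpha=-\frac34$ we get $A\approx50.4$. The distance $A/(\log n)^2$ between the wave and its limit is consistent with the slow convergence seen in the simulations of \cite{HJY}.

The probability of a persistent hub is therefore $0$ for $\alpha\ge-\frac12$, strictly between $0$ and $1$ for $-\frac78<\alpha<-\frac12$, and $1$ for $\alpha\le-\frac78$.

\subsection{Second or sixth of seven}

Let $\Xi=(0,\frac12,0,0,0,\frac12,0)$ and $\alpha=-0.85$. According to the computations in \cite[Section 4.2]{HJY}, every profile has one jump in $[\beta_1,\beta_2]$ and one in $[1-\beta_2,1-\beta_1]$, where $\beta_1\approx0.0492$ and $\beta_2\approx0.2721$. The four endpoints form $\cT$.

Give each of these two intervals the sum of Lebesgue measure and point masses at its ends. By Theorem \ref{t:law}, the joint law of the two points of condensation is equivalent to the product of these measures. By Theorem \ref{t:main}, the number of persistent hubs is the number of these points which lie in the interior of their interval. So it takes each of the values $0$, $1$ and $2$ with positive probability. In particular, a persistent hub and a non-extensive condensate can coexist in the same graph.

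\end{document}
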